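\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\title{Spillover Effects in Longitudinal Data\\ without Network Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To estimate spillover effects, researchers usually need to know which units are close to one another, or to observe the units long enough to find out. With $N$ units, finding out takes at least order $\log N$ periods. This paper shows that neither is necessary. We allow nonlinear and heterogeneous interference, feedback between treatments and confounders across units, and arbitrary additive unit and period effects. Under stationarity and fading influence, we estimate the total spillover of a treatment history, and other summaries of the pairwise effects, from treatments, outcomes and propensity scores alone. The estimator is consistent whenever $N$ and the number of periods $T$ both grow, however slowly $T$ does. On networks of bounded degree it attains the minimax rate $T^{-1/2}$ for $T\le N^2$, and a variant yields Wald intervals. We also prove a converse for discrete data. When $T\ll\log N$, the panel reveals nothing beyond the laws of single units and of pairs. Global effects, and direct effects under unknown treatment diffusion, are consistently estimable if and only if $T/\log N\to\infty$.
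\end{abstract}

\section{Introduction}
Researchers who follow units over time often ask how one unit's treatment history changes the outcomes of others. Wang and Jetsupphasuk (2021) show that such effects can be estimated by inverse probability weighting without modeling the interference. Their method requires a proximity metric in which influence decays. Many panels have no such metric. Insurance claims do not record who meets whom, and firm registers do not record who competes with whom. For this case they retain only the direct effect, as do S\"avje et al.\ (2021) in cross sections.

The usual remedy is to estimate the network from the panel (Manresa, 2016; de Paula et al., 2025). But locating even one neighbor among $N$ candidates takes order $\log N$ periods. This raises two questions. Can spillover effects be estimated from a panel too short to reveal any link? If so, what else can such a panel reveal?

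This paper answers both. Our estimator does not try to find a unit's neighbors. It uses early periods to mark half of the population as possibly affected by the unit, and compares the two halves in later periods. Nearly every marked unit is a false positive. False positives add no bias, however, and even $N^2$ of them add noise of order only $T^{-1/2}$. The main obstacle is serial dependence, which makes later outcomes slightly predictable from the marks and lets the error grow with $N$. We cancel this term with a placebo built from misaligned periods.

We then show that, for discrete data with $T\le c\log N$, the panel is asymptotically equivalent to one rounded Gaussian vector whose parameters involve only single units and pairs. The pairwise marginalized effects of Wang and Jetsupphasuk are thus at the limit of what a short panel can reveal. For discrete data on networks of bounded degree, the results give the following thresholds as $N\to\infty$.
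\begin{center}
\begin{tabular}{ll}
\toprule
Target & Uniformly consistent estimation\\
\midrule
Direct effect, known propensity scores & possible with $T$ fixed (classic approach)\\
Spillover effects, known propensity scores & possible if and only if $T\to\infty$\\
Effect of treating all units & possible if and only if $T/\log N\to\infty$\\
Direct effect, unknown treatment diffusion & possible if and only if $T/\log N\to\infty$\\
\bottomrule
\end{tabular}
\end{center}

The paper relates to three strands of work. The first studies interference without network data. Yu et al.\ (2022), Cortez et al.\ (2022) and Shirani and Bayati (2024) compare aggregate outcomes across treatment intensities. Policy-gradient estimators (Farias et al., 2022; Johari et al., 2025) also use aggregate responses. Unrestricted period effects absorb all such variation. Closest to our setting, Boot and Juodis (2026) test for peer effects in short linear panels by aggregating pairwise scores, with weights that cancel period effects. They do not estimate the size of the effects.

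The second strand is the broken sample problem. For independent pairs with unknown pairing, dependence can be detected well before the pairing can be recovered (Bai and Hsing, 2005; K and Nazer, 2022; Jiao et al., 2025). Our lower bound for spillover effects is essentially their second-moment calculation. We add estimation and inference in a connected, dynamic network with unknown response functions, and the general converse. The third strand concerns sparse linear functionals. There, logarithmic factors disappear once the number of signals reaches the square root of the number of coordinates (Collier et al., 2017). Having $N$ links among $N^2$ pairs places our problem at that boundary.

Section 2 sets out the framework, and Section 3 introduces the estimator. Section 4 contains the main theorems. Section 5 treats estimated propensity scores and the role of stationarity, and Section 6 concludes. All proofs are in the Supplementary Material.

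\section{The Framework}
\subsection{Set Up}
In period $t\in\mathbb Z$, unit $i\in\{1,\dots,N\}$ has a state $S_{it}=(\bL_{it},A_{it})$ in a standard Borel space, where $A_{it}\in\{0,1\}$ is the treatment. The vector $\bL_{it}$ may contain confounders, lagged variables and latent variables. It includes a component $Y^*_{it}\in[-1,1]$, and the recorded outcome is
\[
Y_{it}=\alpha_i+\gamma_t+Y^*_{it},
\]
with arbitrary unknown constants $\alpha_i$ and $\gamma_t$. We observe periods $1,\dots,T$.

Write $\bS_t=(S_{1t},\dots,S_{Nt})$. Given the past, the $N$ states of period $t$ are drawn independently from laws $p_i(\cdot\mid\bS_{t-1})$. These laws are unknown, may differ across units, and may depend on every unit's previous state. Within a period, $\bL_{it}$ is drawn before $A_{it}$. An intervention replaces some treatment draws by constants and leaves all other conditional laws unchanged. No network or metric is observed.

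We say that the system has \emph{degree at most $D$} if each $p_i$ depends on at most $D$ other units and each unit enters the laws of at most $D$ others. This is assumed only where stated.

\paragraph*{An illustration} Take $m$ sources and $m$ receivers, all treated by independent fair coins, and put $\xi_{jt}=2A_{jt}-1$. Outcomes are $\pm1$. A source's outcome is pure noise. Receiver $i$ has conditional mean $\beta\xi_{\pi(i),t-1}$, where $\pi$ is a uniformly random matching. Sources with the same treatment record are indistinguishable as candidates for $\pi(i)$, and there are at most $2^T$ records. Hence no method identifies $\pi(i)$ with probability above $2^T/m$.

\subsection{Estimands}
Fix a history length $\ell\ge1$. For $\mathbf a\in\{0,1\}^\ell$, let $\mu_{i;j}(\mathbf a)$ be the expectation of $Y^*_{it}$ when $(A_{j,t-\ell},\dots,A_{j,t-1})$ is set to $\mathbf a$ and everything else follows the prevailing policy. This is the marginalized potential outcome of Wang and Jetsupphasuk (2021). Under Assumption~\ref{a:stat} below, it does not depend on $t$. For two fixed histories, put
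\[
\tau_{ij}=\mu_{i;j}(\mathbf a)-\mu_{i;j}(\mathbf a').
\]
Since we cannot group these effects by distance, we summarize their distribution. For any $1$-Lipschitz function $\phi$ with $\phi(0)=0$, define
\[
\theta_\phi=\frac1N\sum_{j=1}^N\sum_{i\ne j}\phi(\tau_{ij}).
\]
The choice $\phi(x)=x$ gives the \textbf{total spillover}, a longitudinal version of the average indirect effect of Hu et al.\ (2022). Positive and negative parts separate benefits from harms. If all nonzero effects are at least $\tau_0$ in magnitude, then $\phi(x)=\min(|x|,\tau_0)$ gives $\tau_0$ times the average number of affected units.

We also consider the \textbf{direct effect} $\tau^{\rm dir}=N^{-1}\sum_i\tau_{ii}$ and the \textbf{global effect} $\tau^{\rm glob}$. The latter is the difference in the expected average outcome between assigning $\mathbf a$ to all units and assigning $\mathbf a'$ to all units. In the illustration and in all lower bounds, $\mathbf a$ ends in $1$ and $\mathbf a'$ ends in $0$.

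\paragraph*{An illustration (continued)} Here $\tau_{ij}=2\beta$ if $j=\pi(i)$, and $\tau_{ij}=0$ otherwise. The total spillover is $\beta$.

\section{Identification and Estimation}
\subsection{Identification Assumptions}
\begin{assumption}[Stationarity]\label{a:stat}
The chain $(\bS_t)_{t\in\mathbb Z}$ is stationary.
\end{assumption}
\begin{assumption}[Sequential exchangeability and positivity]\label{a:seq}
The propensity score $e_{it}=P(A_{it}=1\mid\bS_{t-1},\bL_{it})$ is a function of $\bL_{it}$ with values in $[\eta,1-\eta]$ for some $\eta>0$. Its realized value is known.
\end{assumption}
One unit's treatment may change another unit's confounders, and through them that unit's later treatments. Treatments are therefore dependent across units in general. Define
\[
W_{jt}=\frac{\one\{(A_{j,t-\ell},\dots,A_{j,t-1})=\mathbf a\}-\one\{(A_{j,t-\ell},\dots,A_{j,t-1})=\mathbf a'\}}{\prod_{s=t-\ell}^{t-1}e_{js}^{A_{js}}(1-e_{js})^{1-A_{js}}},
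\qquad V_{it}=Y^*_{it}-Y^*_{i,t-\ell}.
\]
Let $\F_t$ be the $\sigma$-field generated by all states through period $t$. Each of the two terms in $W_{jt}$ is the likelihood ratio of an intervened law to the observed law. Also, $Y^*_{i,t-\ell}$ precedes the intervention. Therefore
\begin{equation}\label{eq:id}
\E[W_{jt}\mid\F_{t-\ell-1}]=0,\qquad \E[W_{jt}V_{it}]=\tau_{ij},\qquad \E V_{it}=0,
\end{equation}
where the last equality uses stationarity. The centered change $\dot V_{it}=V_{it}-N^{-1}\sum_lV_{lt}$ is observable, because $\alpha_i$ and $\gamma_t$ cancel from it.

\subsection{Estimator}
Suppose that $N\ge5$ and $T\ge11\ell$, and let $n=\lfloor(T-\ell)/5\rfloor$. Starting at period $\ell+1$, form five consecutive blocks $I_1,\dots,I_5$ of $n$ periods each. Choose a $\sqrt n$-Lipschitz function $\psi$ with $|\psi|\le1$ and $|x\psi(x)-\phi(x)|\le n^{-1/2}$. The function $\psi(x)=x\phi(x)/(x^2+1/n)$ always qualifies. For the total spillover one can take $\psi\equiv1$.

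\paragraph*{Algorithm 1}
\begin{enumerate}
\item Round $W_{jt}$ to the nearest multiple $W^\flat_{jt}$ of $1/n$. Compute pilot estimates and their misaligned counterparts,
\[
\hat\tau_{ij}=\frac1n\sum_{t\in I_2}W^\flat_{jt}\dot V_{it},\qquad
\hat\tau^\circ_{ij}=\frac1n\sum_{t\in I_2}W^\flat_{jt}\dot V_{i,t-n}.
\]
\item For each $j$, rank the units $i\neq j$ by $\hat\tau_{ij}$, breaking ties by label. Let $\Omega_j$ consist of the lowest $\lfloor(N-1)/4\rfloor$ and the highest $\lfloor(N-1)/4\rfloor$ units.
\item Set $K_{jj}=0$, and $K_{ij}=\psi(\hat\tau_{ij})$ for $i\in\Omega_j$. Give the remaining units the common weight that makes $\sum_iK_{ij}=0$.
\item Repeat Steps 2 and 3 with $\hat\tau^\circ_{ij}$ to obtain placebo weights $K^\circ_{ij}$.
\item Report $\hat\theta_\phi=n^{-1}\sum_{t\in I_5}Z_t$, where
\[
Z_t=\frac1N\sum_{j}W_{jt}g_{jt},\qquad g_{jt}=\sum_i\big(K_{ij}\dot V_{it}-K^\circ_{ij}\dot V_{i,t-n}\big).
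\]
\end{enumerate}
All weights lie in $[-1,1]$. They sum to zero over $i$, so $\dot V$ can be replaced by $V$ in $g_{jt}$. The block $I_3$ separates the periods that determine the weights from those that evaluate them.

The placebo term has mean zero, and its purpose is to reduce variance. Without it, the part of $g_{jt}$ that is predictable from the early periods would be $N$ times a quantity exponentially small in $n$. That is too large when $T\ll\log N$. By stationarity, the placebo has the same predictable part up to a fluctuation of order $\sqrt N$.

\section{Large-Sample Theory}
We replace approximate neighborhood interference (Leung, 2022) with a condition that involves no metric.
\begin{assumption}[Fading influence]\label{a:fade}
There are constants $q,\rho\in(0,1)$ and $B<\infty$, and numbers $\delta_{ik}(b)\in[0,1]$, with the following properties. Two trajectories started from any states that differ only at unit $k$ can be coupled, measurably in those states, so that $P(S_{ib}\ne S'_{ib})\le\delta_{ik}(b)$ for all $i$ and all $b\ge0$. Moreover,
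\[
\max_k\sum_i\delta_{ik}(b)^q\le B\rho^b,\qquad \max_i\sum_k\delta_{ik}(b)^q\le B\rho^b.
\]
\end{assumption}
For a sufficient condition, let $J_{ik}$ be the largest change in $p_i$, in total variation, that unit $k$ can cause. Coupling each unit maximally in each period gives $\delta(b)=J^b$. The assumption then holds if the row and column sums of $(J_{ik}^q)$ are at most $\rho$. With bounded degree, it suffices that the row and column sums of $J$ are bounded by a constant below one, since $q$ can be taken close to one. In general, every unit may influence every other.

Below, $C$ and $c$ are positive constants that depend only on $(\ell,\eta,q,\rho,B)$, and on $D$ when the degree is bounded.

\subsection{Rate of Convergence}
\begin{theorem}\label{t:rate}
Under Assumptions~\ref{a:stat}--\ref{a:fade}, for all $N\ge5$ and $T\ge11\ell$,
\[
\big\{\E(\hat\theta_\phi-\theta_\phi)^2\big\}^{1/2}\le C\big(T^{-1/2}+\mathcal B\big),\qquad
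\mathcal B=\frac1N\sum_{j}\sum_{i\ne j}\min\big\{|\tau_{ij}|,\;T^{-1/2}+N^{-1}\big\}.
\]
In all cases $\mathcal B\le C(T^{-1/2}+N^{-1})^{1-q}$. If the degree is at most $D$, then $\mathcal B\le C(T^{-1/2}+N^{-1})$.
\end{theorem}
The estimator is thus uniformly consistent as $N$ and $T$ grow at any relative speed. It uses none of $q$, $\rho$, $B$ or $D$. In the illustration with $T$ of order $\log\log N$, it recovers $\beta$ although almost every source shares its treatment record with $N^{1-o(1)}$ others.

The converse results concern a class $\mathcal M$ of discrete systems. Its members satisfy Assumptions~\ref{a:stat} and~\ref{a:fade} and have degree at most $D$. Their states have the form $S_{it}=(O_{it},O_{i,t-1})$. The variable $O_{it}$ is observed, includes $(Y^*_{it},A_{it})$, and takes each value in a known finite alphabet with probability at least $\eta$ given $\bS_{t-1}$. We take $D\ge3$, $\eta\le1/16$ and $B\ge4\rho^{-3}$, so that $\mathcal M$ contains the examples used in the proofs.

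\begin{theorem}\label{t:lower}
Suppose that $\phi(x)=x$ for $x\ge0$. For all $N\ge2$ and $T\ge1$, every estimator $\hat\theta$ has $\E|\hat\theta-\theta_\phi|\ge cT^{-1/2}$ for some member of $\mathcal M$ whose treatments are independent fair coins.
\end{theorem}
Hence $T\to\infty$ is necessary as well as sufficient. With bounded degree, the rate in Theorem~\ref{t:rate} is minimax for $T\le N^2$.

\subsection{Asymptotic Distribution and Variance Estimation}
For inference we evaluate on fewer periods, which makes both the bias and the serial correlation negligible. Take every $h$th period of $I_5$, giving $n_0=\lfloor n/h\rfloor$ periods. Let $\tilde\theta_\phi$ and $\hat\sigma^2$ be the sample mean and variance of $Z_t$ over these periods.
\begin{theorem}\label{t:clt}
Let Assumptions~\ref{a:stat}--\ref{a:fade} hold with fixed constants. If $n_0\to\infty$, $h/\log T\to\infty$, $\sqrt{n_0}\,\mathcal B\to0$ and $1/\hat\sigma=O_P(1)$, then $\sqrt{n_0}\,(\tilde\theta_\phi-\theta_\phi)/\hat\sigma$ converges in distribution to the standard normal.
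\end{theorem}
With bounded degree, $T\to\infty$ and $T\le N^2$, the choice $h=\lceil\log^2T\rceil$ meets the first three conditions. The Wald interval then has length $O_P(T^{-1/2}\log T)$. The last condition only excludes a vanishing variance.

\subsection{What a Short Panel Reveals}
For a member of $\mathcal M$, let $X_i=(O_{i1},\dots,O_{iT})$ be the record of unit $i$, and let $H_x$ count the units with record $x$. A method without network information must work for every labeling of the units. Under a uniformly random labeling, the histogram $H$ is sufficient. Define
\[
\nu_T(x)=\frac1N\sum_iP(X_i=x),\qquad
\Gamma_T(x,y)=\frac1N\sum_{i,j}\Cov\big(\one\{X_i=x\},\one\{X_j=y\}\big).
\]
The counts sum to $N$, so we drop one reference record from $H$, $\nu_T$ and $\Gamma_T$. Let $\lfloor\cdot\rceil$ denote coordinatewise rounding, and let $\TV$ denote total variation distance.

\begin{theorem}\label{t:gauss}
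For every member of $\mathcal M$ and all $N,T\ge1$,
\[
\TV\big(H,\lfloor G\rceil\big)\le e^{CT}N^{-c},
\]
where $G$ is Gaussian with mean $N\nu_T$ and covariance $N\Gamma_T$.
\end{theorem}

\begin{corollary}\label{c:pairs}
Consider two sequences of randomly labeled systems in $\mathcal M$ on a common alphabet, with $N\to\infty$.
\begin{enumerate}
\item[(a)] If $T$ is fixed and they have the same $\nu_T$, no test between them is consistent.
\item[(b)] If $T\le c\log N$ and they have the same $(\nu_T,\Gamma_T)$, no test does asymptotically better than guessing.
\item[(c)] Conversely, fix $T_0\le T/2$. Uniformly over $\mathcal M$, one can estimate $\nu_{T_0}$ with error $O_P(N^{-1/2})$ and $\Gamma_{T_0}$ with error $O_P(T^{-1/2})$.
\end{enumerate}
\end{corollary}
When $1\ll T\ll\log N$, the panel therefore separates systems whose aggregated one-unit or two-unit laws differ by a fixed amount over a fixed window. It cannot separate systems in which these laws agree, whatever their other causal properties.

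\subsection{Global Effects and Unknown Diffusion}
Two important targets depend on more than pairs. The global effect reflects interactions among the treatments of several units. The direct effect depends on more than pairs when treatments diffuse through the unknown network, since hidden neighbors can jointly confound it. Membership in $\mathcal M$ does not require Assumption~\ref{a:seq}, so $\mathcal M$ allows such diffusion.

\begin{theorem}\label{t:global}
Let $\varepsilon=\min\{1,\log N/T\}$. For all sufficiently large $N$ and all $T\ge1$,
\[
c\sqrt\varepsilon\le\inf_{\hat\tau}\sup_{\mathcal M}\E|\hat\tau-\tau^{\rm glob}|\le C\sqrt\varepsilon,\qquad
c\,\varepsilon\le\inf_{\hat\tau}\sup_{\mathcal M}\E|\hat\tau-\tau^{\rm dir}|\le C\sqrt\varepsilon.
\]
The first lower bound holds even when treatments are known to be independent fair coins.
\end{theorem}
Each target is uniformly consistently estimable exactly when $T/\log N\to\infty$. For the direct effect, the theorem determines this threshold but not the exact rate.

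\section{Extensions}
\paragraph*{Estimated Propensity Scores} In observational studies, the scores can be replaced by estimates that converge at the pooled parametric rate.
\begin{proposition}\label{p:ps}
Let Assumptions~\ref{a:stat}--\ref{a:fade} hold, except that $e_{jt}$ is unknown. Let $\hat e_{jt}\in[\eta,1-\eta]$ satisfy $\E\max_{j,t}|\hat e_{jt}-e_{jt}|^2\le C_0/(NT)$. Suppose that the estimates used in Step 1 depend only on data through the end of $I_2$. Then the resulting estimator has mean absolute error at most $C(1+\sqrt{C_0})(T^{-1/2}+\mathcal B)$.
\end{proposition}

\paragraph*{The Role of Stationarity} Additive period effects are harmless, but some restriction on time variation is necessary.
\begin{proposition}\label{p:stat}
Add to the illustration $m$ units with fair-coin treatments and arbitrary fixed outcome paths in $\{-1,1\}^T$. Let the roles of all $N=3m$ units be unknown. If $N\to\infty$ and $T\le\frac14\log_2N$, the total spillover has no uniformly consistent estimator.
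\end{proposition}

\section{Conclusion}
Spillover effects can be measured without knowing, or being able to learn, who affects whom. Their distribution becomes estimable as soon as the panel length grows. Global effects and unknown diffusion require a length that outgrows $\log N$.

These gains have costs. The estimator needs stationarity up to additive effects, and its precision is governed by $T$ rather than $N$. Proposition~\ref{p:stat} shows that the first requirement cannot simply be dropped, and Theorem~\ref{t:lower} shows that the second limitation is unavoidable. A reliable proximity metric therefore remains valuable when one exists. We have not optimized the constants or studied finite-sample performance.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Bai, Z. and Hsing, T. (2005). The broken sample problem. \emph{Probab. Theory Related Fields} 131.

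Barbour, A. D. and Xia, A. (2019). Multivariate approximation in total variation using local dependence. \emph{Electron. J. Probab.} 24.

Boot, T. and Juodis, A. (2026). Testing for peer effects in short panels without identifying the network structure. arXiv:2610.31106.

Bresler, G., Mossel, E. and Sly, A. (2013). Reconstruction of Markov random fields from samples: some observations and algorithms. \emph{SIAM J. Comput.} 42.

Chazottes, J.-R., Collet, P., K\"ulske, C. and Redig, F. (2007). Concentration inequalities for random fields via coupling. \emph{Probab. Theory Related Fields} 137.

Collier, O., Comminges, L. and Tsybakov, A. B. (2017). Minimax estimation of linear and quadratic functionals on sparsity classes. \emph{Ann. Statist.} 45.

Cortez, M., Eichhorn, M. and Yu, C. L. (2022). Staggered rollout designs enable causal inference under interference without network knowledge. \emph{NeurIPS}.

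de Paula, \'A., Rasul, I. and Souza, P. (2025). Identifying network ties from panel data: theory and an application to tax competition. \emph{Rev. Econ. Stud.} 92.

Dixon, J. D. (1969). The probability of generating the symmetric group. \emph{Math. Z.} 110.

Farias, V., Li, A., Peng, T. and Zheng, A. (2022). Markovian interference in experiments. \emph{NeurIPS}.

Hu, Y., Li, S. and Wager, S. (2022). Average direct and indirect causal effects under interference. \emph{Biometrika} 109.

Jiao, S., Wu, Y. and Xu, J. (2025). The broken sample problem revisited: proof of a conjecture by Bai--Hsing and high-dimensional extensions. arXiv:2503.14619.

Johari, R., Peng, T. and Xing, W. (2025). Estimation of treatment effects under nonstationarity via the truncated policy gradient estimator. arXiv:2506.05308.

K, Z. and Nazer, B. (2022). Detecting correlated Gaussian databases. \emph{IEEE ISIT}.

Leung, M. P. (2022). Causal inference under approximate neighborhood interference. \emph{Econometrica} 90.

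Manresa, E. (2016). Estimating the structure of social interactions using panel data. Working paper.

McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. \emph{Ann. Probab.} 2.

S\"avje, F., Aronow, P. M. and Hudgens, M. G. (2021). Average treatment effects in the presence of unknown interference. \emph{Ann. Statist.} 49.

Shirani, S. and Bayati, M. (2024). Causal message-passing for experiments with unknown and general network interference. \emph{PNAS} 121.

Wang, Y. and Jetsupphasuk, M. (2021). Causal inference in longitudinal data under unknown interference. arXiv:2106.15074, revised version.

Yu, C. L., Airoldi, E. M., Borgs, C. and Chayes, J. T. (2022). Estimating the total treatment effect in randomized experiments with unknown network structure. \emph{PNAS} 119.
\par}

\clearpage
\appendix
\begin{center}{\LARGE\textit{Supplementary Material}}\end{center}
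\section{Additional Technical Details}
This section gives a concentration lemma, which follows the coupling method of Chazottes et al.\ (2007). Set $\delta_{ik}(b)=0$ for $b<0$, and note that $\delta\le\delta^q$. Let $\F_{s,k}$ be generated by $\F_{s-1}$ and $S_{1s},\dots,S_{ks}$, and let $\F_{-\infty}$ be trivial. Define
\[
\Delta_{ks}F=\E[F\mid\F_{s,k}]-\E[F\mid\F_{s,k-1}].
\]
We write $\|\cdot\|_p$ for the $L^p$ norm with $p\ge2$. Constants $C_p$ may also depend on $p$.

\begin{lemma}\label{l:conc}
Let $F$ be a bounded function of finitely many states, and let $u\in\mathbb Z\cup\{-\infty\}$. Then $F-\E[F\mid\F_u]=\sum_{s>u}\sum_k\Delta_{ks}F$.
\begin{enumerate}
\item[(a)] Suppose that changing $S_{it}$ changes $F$ by at most $c_{it}$. Put $r_{ks}(F)=\sum_{i,t}c_{it}\delta_{ik}(t-s)$. Then $|\Delta_{ks}F|\le r_{ks}(F)$. Given $\F_u$, the variable $F-\E[F\mid\F_u]$ is sub-Gaussian with variance proxy $\sum_{s>u}\sum_kr_{ks}(F)^2$.
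\item[(b)] If, in addition, $F$ involves only periods $t\ge s$, then $\E[F\mid\F_s]$ is a function of $\bS_s$ that changes by at most $r_{ks}(F)$ with coordinate $k$. In particular, $|\E[F\mid\F_s]-\E F|\le\sum_kr_{ks}(F)$.
\item[(c)] Suppose instead that any two trajectories agreeing through period $u$ satisfy
\[
|F(S)-F(S')|\le\sum_{i,t}\one\{S_{it}\ne S'_{it}\}\,\Xi_{it}(S,S').
\]
Suppose that $\|\Xi_{it}\|_{p'}\le c_{it}$ under every coupling of two stationary trajectories, where $p'=\max\{p,1/(1-q)\}$. Then $\|\Delta_{ks}F\|_p\le\sum_{i,t}c_{it}\delta_{ik}(t-s)^q$ for $s>u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (b) follows from the coupling in Assumption~\ref{a:fade}, changing one coordinate at a time. It implies $\E[F\mid\F_s]\to\E F$ uniformly as $s\to-\infty$, which gives the decomposition.

Given $\F_{s,k}$, draw $S'_{ks}$ afresh from $p_k(\cdot\mid\bS_{s-1})$. Let $S$ and $S'$ share all other states through period $s$, and continue them with the coupling of Assumption~\ref{a:fade}. The states of period $s$ are conditionally independent, so $S'$ has the conditional law of the chain given $\F_{s,k-1}$. Both trajectories therefore have the stationary law, and
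\[
\Delta_{ks}F=\E[F(S)-F(S')\mid\F_{s,k}],\qquad P(S_{it}\ne S'_{it}\mid\F_{s,k})\le\delta_{ik}(t-s).
\]
Together with Azuma's inequality, this gives (a). For (c), the conditional H\"older inequality bounds the $(i,t)$ term by $\delta_{ik}(t-s)^q\,\E[\Xi_{it}^{p'}\mid\F_{s,k}]^{1/p'}$. The last factor has $L^p$ norm at most $c_{it}$.
\end{proof}

\section{Proofs}
\subsection{Proof for Theorem~\ref{t:rate}}
Let $u=\ell+2n$ be the last period of $I_2$. The weights $K$ and $K^\circ$ are $\F_u$-measurable. Put $\theta_K=N^{-1}\sum_{i,j}K_{ij}\tau_{ij}$. We first establish the placebo cancellation.

\begin{lemma}\label{l:placebo}
For all $j$ and all $t\in I_5$, $\|g_{jt}\|_p\le C_p\sqrt N$.
\end{lemma}
\begin{proof}
After period $u$, $g_{jt}$ involves states from at most four periods, and each state changes it by at most $C$. Lemma~\ref{l:conc}(a) gives $\|g_{jt}-\E[g_{jt}\mid\F_u]\|_p\le C_p\sqrt N$. It remains to bound the conditional mean.

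For $t'\in I_4\cup I_5$, put $\bar V_{it'}=\E[V_{it'}\mid\F_u]$. We have $\E V_{it'}=0$ and $t'-\ell-u>n-\ell$. By Lemma~\ref{l:conc}(b), $|\bar V_{it'}|\le C\rho^n$. Moreover, changing one coordinate of $\bS_u$ changes the vector $(\bar V_{it'})_i$ by at most $C\rho^n$ in $\ell_1$ norm.

The vector $(W^\flat_{js})_{s\in I_2}$ lies in a fixed set of at most $(Cn)^n$ vectors with bounded entries. For a deterministic $w$ in this set, let $K_i(w)$ and $K^\circ_i(w)$ be the weights computed with $w$ in its place. Define
\[
R(w)=\sum_i\big\{K_i(w)\bar V_{it}-K_i^\circ(w)\bar V_{i,t-n}\big\}.
\]
Then $|\E[g_{jt}\mid\F_u]|\le\max_w|R(w)|$. The variable $\sum_iK^\circ_i(w)V_{i,t-n}$ is $\sum_iK_i(w)V_{it}$ shifted back by $n$ periods. Stationarity and iterated expectations give $\E R(w)=0$.

Now change one state of a unit $k$, holding $w$ fixed. Its pilot value moves by at most $C/n$. All other pilot values move by a common amount of at most $C/(nN)$, so their order is unchanged. Hence at most three units enter or leave $\Omega_j$. Since $\psi$ is $\sqrt n$-Lipschitz, the vector $(\psi(\hat\tau_{ij})\one\{i\in\Omega_j\})_i$ changes by at most $C$ in $\ell_1$ norm. The common remaining weight thus changes by at most $C/N$. It follows that $K(w)$ changes by at most $C$ in $\ell_1$ norm, and the same holds for $K^\circ(w)$.

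Consequently, Lemma~\ref{l:conc}(a) applies to $R(w)$ with $c_{is}=C\rho^n$ for $1\le s\le u$ and $c_{is}=0$ otherwise. So $R(w)$ is centered and sub-Gaussian with variance proxy $CNn\rho^{2n}$. A union bound gives
\[
\big\|\max_w|R(w)|\big\|_p\le C_p\sqrt{Nn}\,\rho^n\sqrt{n\log(Cn)}\le C_p\sqrt N.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:mean}
For every $j$, $\sum_i|\tau_{ij}|^q\le C$. For $t\in I_5$ and $u\le v<t-\ell$,
\[
|\E[Z_t\mid\F_v]-\theta_K|\le C\rho^{(1-q)(t-v)}.
\]
\end{lemma}
\begin{proof}
Put $\tau_{ij}^v=\E[W_{jt}V_{it}\mid\F_v]$. Since $n>\ell$, (\ref{eq:id}) shows that the placebo term has conditional mean zero. Thus $\E[Z_t\mid\F_v]=N^{-1}\sum_{i,j}K_{ij}\tau^v_{ij}$.

By (\ref{eq:id}), $\tau_{ij}^v$ is a conditional covariance. Orthogonality of martingale increments bounds both $|\tau^v_{ij}|$ and $|\tau_{ij}|$ by $b_{ij}=\sum_{k,s}r_{ks}(W_{jt})r_{ks}(V_{it})$. Subadditivity of $x\mapsto x^q$ and Assumption~\ref{a:fade} give
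\[
\sum_ib_{ij}^q\le\sum_{s\le t}\sum_kr_{ks}(W_{jt})^q\sum_ir_{ks}(V_{it})^q\le C\sum_{s\le t}\rho^{2(t-s)}\le C.
\]
Lemma~\ref{l:conc}(b) also gives $|\tau^v_{ij}-\tau_{ij}|\le C\rho^{t-v}$. Hence $|\tau^v_{ij}-\tau_{ij}|\le Cb_{ij}^q\rho^{(1-q)(t-v)}$, and summing proves the claim.
\end{proof}
In particular, $\sum_i|\tau_{ij}|\le C$ and $|\theta_K|\le C$.

\begin{lemma}\label{l:var}
For $t\in I_5$, $\|Z_t\|_p\le C_p$. For every nonempty $I\subseteq I_5$, with either $F_t=Z_t$ or $F_t=Z_t^2$,
\[
\Big\|\frac1{|I|}\sum_{t\in I}\big(F_t-\E[F_t\mid\F_u]\big)\Big\|_2\le C|I|^{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $f_{it}=\sum_jK_{ij}W_{jt}$ and $f^\circ_{it}=\sum_jK^\circ_{ij}W_{jt}$. Both have mean zero given $\F_u$. By Lemma~\ref{l:conc}(a), their $L^p$ norms are at most $C_p\sqrt N$. Two trajectories that agree through period $u$ have the same weights, so
\[
N(Z_t-Z'_t)=\sum_j(W_{jt}-W'_{jt})g_{jt}+\sum_i(V_{it}-V'_{it})f'_{it}-\sum_i(V_{i,t-n}-V'_{i,t-n})f^{\circ\prime}_{it}.
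\]
By Lemma~\ref{l:placebo}, Lemma~\ref{l:conc}(c) applies with $c_{it'}=C_pN^{-1/2}$ for $t'\in[t-\ell,t]\cup[t-n-\ell,t-n]$ and $c_{it'}=0$ otherwise. For $s>u$, this yields
\begin{equation}\label{eq:inc}
\|\Delta_{ks}Z_t\|_p\le C_pN^{-1/2}a(t-s),\qquad a(b)=\rho^b\one\{b\ge0\}+\rho^{b-n}\one\{b\ge n\}.
\end{equation}
Burkholder's inequality gives $\|Z_t-\E[Z_t\mid\F_u]\|_p^2\le C_p\sum_{s>u}\sum_k\|\Delta_{ks}Z_t\|_p^2\le C_p$. With Lemma~\ref{l:mean}, this proves the moment bound.

Next, $|Z_t^2-Z_t'^2|\le(|Z_t|+|Z'_t|)|Z_t-Z'_t|$. By the Cauchy--Schwarz inequality and Lemma~\ref{l:conc}(c), (\ref{eq:inc}) also holds for $Z_t^2$. In both cases, orthogonality bounds the squared norm in the statement by $C|I|^{-2}\sum_s\{\sum_{t\in I}a(t-s)\}^2$. This is at most $C/|I|$ because $\sum_ba(b)\le C$.
\end{proof}

Lemmas~\ref{l:mean} and~\ref{l:var} give $\|\hat\theta_\phi-\theta_K\|_2\le Cn^{-1/2}$. It remains to compare $\theta_K$ with $\theta_\phi$. Put $\epsilon=n^{-1/2}+N^{-1}$.

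For $F=n^{-1}\sum_{t\in I_2}W_{jt}V_{it}$, we have $\max_{k,s}r_{ks}(F)\le C/n$ and $\sum_{k,s}r_{ks}(F)\le C$. Hence $\|F-\tau_{ij}\|_2\le Cn^{-1/2}$. Rounding changes $F$ by at most $C/n$. Centering subtracts an average over $i$ of such terms, which has norm at most $C\epsilon$ because $\sum_i|\tau_{ij}|\le C$. Therefore
\[
\|\hat\tau_{ij}-\tau_{ij}\|_2\le C\epsilon,\qquad\Big\|\frac1N\sum_l|\hat\tau_{lj}|\Big\|_2\le C\epsilon.
\]
For $i\neq j$, let $E_{ij}=|K_{ij}\tau_{ij}-\phi(\tau_{ij})|$. This never exceeds $2|\tau_{ij}|$. If $i\in\Omega_j$, the properties of $\psi$ and $\phi$ give $E_{ij}\le2|\hat\tau_{ij}-\tau_{ij}|+n^{-1/2}$. If $i\notin\Omega_j$, at least $\lfloor(N-1)/4\rfloor\ge N/8$ units $l$ have $|\hat\tau_{lj}|\ge|\hat\tau_{ij}|$. In that case
\[
E_{ij}\le2|\tau_{ij}|\le2|\hat\tau_{ij}-\tau_{ij}|+\frac{16}N\sum_l|\hat\tau_{lj}|.
\]
Thus $\|E_{ij}\|_2\le C\min\{|\tau_{ij}|,\epsilon\}$. Since $n\ge cT$, Minkowski's inequality gives
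\begin{equation}\label{eq:bias}
\|\theta_K-\theta_\phi\|_2\le C\mathcal B.
\end{equation}
The general bound on $\mathcal B$ follows from $\min(x,y)\le x^qy^{1-q}$ and Lemma~\ref{l:mean}. With degree at most $D$, each $j$ has at most $(D+1)^\ell$ nonzero effects, which gives the last bound.\qed

\subsection{Proof for Theorem~\ref{t:clt}}
Let $t_r=\ell+4n+rh$ and $U_r=Z_{t_r}-\E[Z_{t_r}\mid\F_{t_{r-1}}]$ for $r=1,\dots,n_0$. By Lemma~\ref{l:mean},
\[
|Z_{t_r}-\theta_K-U_r|\le C\rho^{(1-q)h}=o(n_0^{-1/2}).
\]
With (\ref{eq:bias}), this gives $\sqrt{n_0}(\tilde\theta_\phi-\theta_\phi)=n_0^{-1/2}\sum_rU_r+o_P(1)$.

Put $\sigma^2=n_0^{-1}\sum_r\E[(Z_{t_r}-\theta_K)^2\mid\F_u]$. By Lemma~\ref{l:var}, both $\hat\sigma^2$ and $n_0^{-1}\sum_rU_r^2$ equal $\sigma^2+o_P(1)$. In particular, $1/\sigma=O_P(1)$. Since $\sigma$ is $\F_u$-measurable, the variables $\tilde U_r=U_r/(\sqrt{n_0}\max\{\sigma,n_0^{-1/8}\})$ are martingale differences. They satisfy $\sum_r\tilde U_r^2\to1$ in probability and
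\[
\E\max_r\tilde U_r^2\le n_0^{-3/4}\Big(\sum_r\E U_r^4\Big)^{1/2}\to0.
\]
The sum of a martingale difference array with these two properties converges to the standard normal (McLeish, 1974). Slutsky's theorem completes the proof.\qed

\subsection{Proofs for Theorems~\ref{t:lower} and~\ref{t:global}}
All three lower bounds use one construction. Take $m=\lfloor N/(d+1)\rfloor$ receivers and $d$ pools of $m$ sources. Matchings $\pi=(\pi_1,\dots,\pi_d)$ give each receiver one source from each pool. Put $\xi=2A-1$ and $Q_{it}=\prod_{l\le d}\xi_{\pi_l(i),t}$. Let $O_{it}=(Y^*_{it},A_{it})$ with $Y^*_{it}=\pm1$. Every variable is an independent fair coin unless specified otherwise.

In each example, we reveal a few additional variables at the two ends of the panel. The law $P_\pi$ then has likelihood ratio
\begin{equation}\label{eq:lr}
L_\pi=\prod_{t=-1}^{T-1}\prod_{i=1}^m(1+\zeta_{it}Q_{it})
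\end{equation}
with respect to a law $P_0$. Under $P_0$, the $\zeta_{it}$ are independent of one another and of the sources, with mean zero and variance $\beta^2\le1/4$. Let $\bar P$ be the average of $P_\pi$ over independent uniform matchings, and put $T'=T+1$.

\begin{lemma}\label{l:chi}
If $d=1$ and $T'\beta^2\le1/8$, then $\TV(\bar P,P_0)\le0.3$. If $d\ge2$ and $T'\beta^2\le\frac12\log m$, then $\TV(\bar P,P_0)\to0$ uniformly as $m\to\infty$.
\end{lemma}
\begin{proof}
The first case is the cycle calculation of Bai and Hsing (2005). The second counts invariant sets, as in Dixon (1969).

Averaging over the $\zeta_{it}$ and then over the sources gives
\[
\E_0[L_\pi L_{\pi'}]=\Big(\sum_{I\subseteq\{1,\dots,m\}}\beta^{2|I|}\one\{\pi_l(I)=\pi_l'(I)\text{ for all }l\}\Big)^{T'}=\prod_{\mathcal O}(1+b_{|\mathcal O|}).
\]
Here $b_k=(1+\beta^{2k})^{T'}-1\le T'\beta^{2k}e^{T'\beta^2}$, and $\mathcal O$ ranges over the orbits of the group generated by the independent uniform permutations $\pi_l^{-1}\pi'_l$.

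Suppose that the expected number of ordered tuples of distinct orbits with sizes $k_1,\dots,k_r$ is always at most $\prod_{a\le r}z_{k_a}$. Expanding the product then gives
\[
1+\chi^2(\bar P\,\|\,P_0)\le\exp\Big(\sum_{k\le m}b_kz_k\Big).
\]
For $d=1$, the factorial moments of cycle counts allow $z_k=1/k$. The exponent is at most $2T'\beta^2/(1-\beta^2)\le2/7$. Hence $\TV\le\frac12(e^{2/7}-1)^{1/2}<0.3$.

For $d\ge2$, let $\bar k=\sum_ak_a\le m$. There are $R=m!/\{(m-\bar k)!\prod_ak_a!\}$ tuples of disjoint sets of the given sizes. Each tuple is invariant with probability $R^{-d}$, so the expected number is at most $R^{-1}$. Since $m!/(m-\bar k)!\ge(m/e)^{\bar k}$, we may take $z_k=k!(e/m)^k$. For $k\le m$, this is at most $e\sqrt k\,(k/m)^k\le ek^{3/2}/m$. The exponent is therefore at most $CT'\beta^2e^{T'\beta^2}/m\le Cm^{-1/2}\log m$.
\end{proof}

If a target is constant over the $P_\pi$ and differs from its value under $P_0$ by $\omega$, every estimator has worst-case mean absolute error at least $\omega\{1-\TV(\bar P,P_0)\}/2$. We apply this bound three times.

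\paragraph*{Spillover effects} Take $d=1$ and $\beta^2=1/(8T')$. Under $P_\pi$, let the receiver outcome $Y^*_{i,t+1}$ have conditional mean $\beta Q_{it}$. Under $P_0$, let it be a fair coin. Then (\ref{eq:lr}) holds with $\zeta_{it}=\beta Y^*_{i,t+1}$, and $\omega=2\beta m/N\ge cT^{-1/2}$.

\paragraph*{Global effect} Use the same specification with $d=3$ and $\beta^2=\min\{1/4,\log m/(2T')\}$. The global effect is $2\beta m/N\ge c\sqrt\varepsilon$ under $P_\pi$ and zero under $P_0$.

\paragraph*{Direct effect} Take $d=2$ and $\lambda^2=\min\{1/8,\log m/(4T')\}$. For a receiver $i$, write $x=\xi_{i,t+1}$ and $y=Y^*_{i,t+2}$. Under $P_\pi$, let each have mean $\lambda Q_{it}$ given the preceding variables. The direct effect is then zero. Under $P_0$, let $x$ be a fair coin and let $y$ have conditional mean $\lambda^2x$. The direct effect is then $2\lambda^2m/N\ge c\varepsilon$. The likelihood ratio for one pair $(x,y)$ is
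\[
\frac{(1+\lambda xQ_{it})(1+\lambda yQ_{it})}{1+\lambda^2xy}=1+\zeta_{it}Q_{it},\qquad\zeta_{it}=\frac{\lambda(x+y)}{1+\lambda^2xy}.
\]
Under $P_0$, $\zeta_{it}$ has mean zero and variance $2\lambda^2/(1+\lambda^2)$, so Lemma~\ref{l:chi} applies.

All these systems belong to $\mathcal M$. They consist of independent groups of at most four units, every value of $O_{it}$ has conditional probability at least $1/16$, and any perturbation disappears after three periods. This proves Theorem~\ref{t:lower} and the lower bounds in Theorem~\ref{t:global}.

\paragraph*{Upper bounds} We use exhaustive search over small sets of units, as in Bresler et al.\ (2013). The targets are bounded, so we may assume that $T\ge\max\{3,\log N\}$. Consider all events that specify $O_{it}$ for at most $R=(2D+1)^{\ell+1}$ units over three consecutive periods. There are at most $(CN)^R$ such events. By Lemma~\ref{l:conc}(a), each empirical frequency over time is sub-Gaussian about its mean with variance proxy $C/T$.

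Choose a member of $\mathcal M$ whose largest deviation from these frequencies is within $1/T$ of the infimum. Let $\epsilon$ be the largest difference between its probabilities for these events and the true ones. A union bound gives $\E\epsilon\le C\sqrt{\log N/T}$.

Now take the union of the true and fitted networks. Each law $p_i$ involves at most $2D+1$ units in this union. Every configuration of their states has probability at least $\eta^{4D+2}$ in both systems. The true and fitted laws $p_i$ therefore differ uniformly by at most $C\epsilon$.

Under any intervention defining $\tau^{\rm glob}$ or $\tau^{\rm dir}$, a unit's expected outcome is a sum of at most $C$ products. Each product contains an outcome value, at most $C$ transition probabilities, and one stationary probability for the states of at most $R$ units in period $t-\ell-1$. Both plug-in estimates thus have error at most $C\epsilon$.\qed

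\subsection{Proofs for Theorem~\ref{t:gauss} and Corollary~\ref{c:pairs}}
We combine insensitivity to lattice shifts with a normal approximation, a strategy also used by Barbour and Xia (2019). Let $M\le\eta^{-T}$ be the number of possible records, and let $x_0$ be the reference record.

\paragraph*{Step 1: Insensitivity to shifts} Call unit $l$, together with the units that enter $p_l$, the family of $l$. Each family has at most $D+1$ members, and each unit belongs to at most $D+1$ families. Greedy selection gives a set $\mathcal J$ of at least $N/(D+1)^2$ units, no two of which share a family.

Condition on $\bS_0$ and on all records outside $\mathcal J$. The likelihood factorizes, so the records in $\mathcal J$ are independent. The probability of each record is proportional to a product of at most $(D+1)T$ factors in $[\eta,1]$. It is therefore at least $\eta_T=\eta^{(D+2)T}$.

Fix $x\ne x_0$. Each record in $\mathcal J$ can be generated so that, with probability $2\eta_T$, it is uniform on $\{x,x_0\}$. Given the number $R$ of such records and all other records, $H$ is a constant plus a $\mathrm{Bin}(R,1/2)$ multiple of the unit vector $\mathbf e_x$. Shifting this binomial by one changes its law by its largest point mass, which is at most $(R+1)^{-1/2}$. Since $\E(R+1)^{-1}\le(2\eta_T|\mathcal J|)^{-1}$,
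\[
\TV(H,H+\mathbf e_x)\le e^{CT}N^{-1/2}.
\]
The same conditioning gives $\mathrm{Var}(z'H)\ge|\mathcal J|\eta_T\max_xz_x^2/2$ for every vector $z$. Hence the eigenvalues of $\Gamma_T$ are at least $e^{-CT}$.

Let $G_*$ be an independent standard Gaussian vector, and let $\sigma=\epsilon\sqrt N$ with $\epsilon\in(0,1]$. The shift bound, the inequality $|\lfloor z\rceil|\le2|z|$ and the eigenvalue bound give
\begin{equation}\label{eq:smooth}
\TV\big(H,\lfloor H+\sigma G_*\rceil\big)+\TV(G,G+\sigma G_*)\le e^{CT}\epsilon.
\end{equation}
For a set $\mathcal A$ of lattice points, let $f(z)=P(\lfloor z+\sigma G_*\rceil\in\mathcal A)$. Its partial derivatives of order $k\le3$ are bounded by an absolute constant times $\sigma^{-k}$. It remains to bound $|\E f(H)-\E f(G)|$ uniformly in $\mathcal A$.

\paragraph*{Step 2: Conditional normal approximation} Condition on $\bS_{-v}$ for some $v\ge0$, and generate later states from independent random inputs. Each record depends on the initial states and inputs of at most $(D+1)^{v+T}$ units. Each unit contributes to at most that many records. Write $i\sim j$ if the records of $i$ and $j$ share a contributor. Each unit has at most $\Lambda=(D+1)^{2(v+T)}$ such neighbors, itself included.

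Let $\bar H$ and $\Sigma$ be the conditional mean and covariance of $H$. Write $H-\bar H=\sum_iU_i$, where $U_i$ is the centered indicator vector of $X_i$, so that $|U_i|_1\le2$. Let $G_0$ be a conditionally independent centered Gaussian vector with covariance $\Sigma$. Put $z_\lambda=\bar H+\sqrt\lambda\sum_iU_i+\sqrt{1-\lambda}\,G_0$. With all expectations conditional on $\bS_{-v}$, Gaussian integration by parts gives
\[
2\frac{d}{d\lambda}\E f(z_\lambda)=\lambda^{-1/2}\sum_i\E[U_i'\nabla f(z_\lambda)]-\sum_i\sum_{j\sim i}\big\langle\E[U_iU_j'],\,\E\nabla^2f(z_\lambda)\big\rangle.
\]
Deleting the neighbors of $i$ from $z_\lambda$ leaves a vector independent of $U_i$. By Taylor's theorem,
\[
\lambda^{-1/2}\E[U_i'\nabla f(z_\lambda)]=\sum_{j\sim i}\E[U_i'\nabla^2f(z_\lambda)U_j]+O(\Lambda^2\sigma^{-3}).
\]
Deleting the neighbors of both $i$ and $j$ shows that each summand equals $\langle\E[U_iU_j'],\E\nabla^2f(z_\lambda)\rangle$ up to $O(\Lambda\sigma^{-3})$. Integrating over $\lambda\in[0,1]$,
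\begin{equation}\label{eq:stein}
|\E f(H)-\E f(\bar H+G_0)|\le CN\Lambda^2\sigma^{-3}.
\end{equation}
A first-order bound for the means, and the same interpolation between two Gaussian vectors, give
\begin{equation}\label{eq:gg}
|\E f(\bar H+G_0)-\E f(G)|\le C\sigma^{-1}|\bar H-N\nu_T|_1+C\sigma^{-2}|\Sigma-N\Gamma_T|_1.
\end{equation}
Here $|\cdot|_1$ is the entrywise $\ell_1$ norm.

\paragraph*{Step 3: Removing the conditioning} By Lemma~\ref{l:conc}(b), changing one coordinate of $\bS_{-v}$ changes each entry of $\bar H$ by at most $C\rho^v$. By Lemma~\ref{l:conc}(a), each entry has variance at most $CN\rho^{2v}$.

The same change alters at most $2\Lambda^{3/2}$ of the covariances that make up an entry of $\Sigma$. Each entry of $\Sigma$ therefore has variance at most $CN\Lambda^3$. Also, $\E\Sigma=N\Gamma_T-\Cov(\bar H)$. Averaging (\ref{eq:stein}) and (\ref{eq:gg}) over $\bS_{-v}$ and adding (\ref{eq:smooth}), we obtain
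\[
\TV(H,\lfloor G\rceil)\le e^{CT}\Big(\epsilon+\frac{\Lambda^2}{\epsilon^3\sqrt N}+\frac{\rho^v}\epsilon+\frac{\rho^{2v}}{\epsilon^2}\Big).
\]
Choose $v=\lfloor\log N/\{32\log(D+1)\}\rfloor$ and $\epsilon=\max\{\rho^{v/2},N^{-1/16}\}$. Then $\Lambda^2\le e^{CT}N^{1/8}$, and the right side is at most $e^{CT}N^{-c}$. This proves the theorem.

\paragraph*{The corollary} Part (b) follows from the triangle inequality and the sufficiency of $H$. For (a), the two Gaussian vectors have a fixed dimension and a common mean. By Step 1 and Lemma~\ref{l:conc}(a), their covariance eigenvalues lie between two positive multiples of $N$. Their total variation distance is therefore bounded away from one.

For (c), let constants depend on $T_0$. Let $F_t(x)$ be the number of units with record $x$ over the $T_0$ periods ending at $t$, centered and divided by $\sqrt N$. Lemma~\ref{l:conc}(a) gives $\|F_t(x)\|_p\le C_p$, which proves the claim for $\nu_{T_0}$. Lemma~\ref{l:conc}(c), with $u=-\infty$, applies to $F_t(x)$ and to $F_t(x)F_t(y)$ with $c_{it'}=CN^{-1/2}$ on those $T_0$ periods. As in Lemma~\ref{l:var}, their time averages have variance at most $C/T$. The sample covariance of $F_t(x)$ and $F_t(y)$ does not depend on the centering, and it estimates $\Gamma_{T_0}(x,y)$ with error $O_P(T^{-1/2})$.\qed

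\subsection{Proofs for Propositions~\ref{p:ps} and~\ref{p:stat}}
For Proposition~\ref{p:ps}, note that the proof of Lemma~\ref{l:placebo} bounds a maximum over all rounded score vectors. Lemmas~\ref{l:placebo}--\ref{l:var} therefore hold for weights computed from any bounded, $\F_u$-measurable scores. The estimated scores satisfy $\|\max_{j,t}|\hat W_{jt}-W_{jt}|\|_2\le C\sqrt{C_0/(NT)}$. This adds at most $C\sqrt{C_0/T}$ to the $L^2$ error of each pilot estimate, so (\ref{eq:bias}) holds with constant $C(1+\sqrt{C_0})$. Finally, replace $W_{jt}$ by $\hat W_{jt}$ in Step 5. By the Cauchy--Schwarz inequality and Lemma~\ref{l:placebo}, this changes each $Z_t$ by at most $C\sqrt{C_0/T}$ in $L^1$.\qed

\medskip
For Proposition~\ref{p:stat}, compare $\beta=1/2$ with $\beta=0$. The total spillovers are $1/3$ and $0$. Label the units at random, and put $M=2^T$. Draw the histogram $H^{\rm add}$ of the added outcome paths uniformly from all vectors of $M$ nonnegative integers with sum $m$. Reveal which units are sources. Their records have the same law under both hypotheses. Together with $H^{\rm rec}+H^{\rm add}$, where $H^{\rm rec}$ is the histogram of the receivers' outcome paths, these records are sufficient.

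Moving one count of $H^{\rm add}$ from a cell $y$ to another cell changes its law by at most $P(H^{\rm add}_y=0)\le M/m$ in total variation. Couple the two hypotheses so that the sources agree. Under each hypothesis, $H^{\rm rec}$ is marginally multinomial with equal cell probabilities. Its two versions therefore differ by at most $2\sqrt{mM}$ in expected $\ell_1$ norm. Since $H^{\rm add}$ is independent of both versions, the two laws of the data are within $M^{3/2}/\sqrt m$ in total variation. This tends to zero when $M\le N^{1/4}$.\qed

\end{document}
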